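\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Br}{\mathcal{B}r}
\newcommand{\BMW}{\mathcal{BMW}}
\newcommand{\TL}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Fast Fourier transforms on diagram algebras]{A short proof of fast Fourier transform bounds for diagram algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fast Fourier transform, Brauer algebra, Bratteli diagram, Horner's rule}

\begin{abstract}
We give a short proof of the bounds of Maslen, Rockmore and Wolff for Fourier transforms on the Brauer, Birman-Murakami-Wenzl and Temperley-Lieb algebras. Bending all endpoints of a diagram into one row turns the transform into the expansion of a single vector in a basis of closed paths. Horner's rule computes this expansion for the first two algebras. A two-term recursion computes it for the third, and lowers the cubic factor in the bound to a quadratic one.
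\end{abstract}

\maketitle

\section{Introduction}\label{in}

This paper concerns the number of arithmetic operations needed to evaluate an element of a semisimple algebra $A$ in all of its irreducible representations. This evaluation is the Fourier transform on $A$, and its complexity $C(A)$ is at most $\dim(A)^2$. For cyclic group algebras the problem is that of Cooley and Tukey \cite{CT}. For nonabelian groups, Clausen \cite{Clausen} and Diaconis and Rockmore \cite{DR} obtained savings from representations adapted to a chain of subgroups, and Maslen \cite{Maslen} brought the count for the symmetric group $S_n$ down to $O(n^2\,n!)$.

Maslen, Rockmore and Wolff \cite{MRW} took up the Brauer algebra $\Br_n$, the Birman-Murakami-Wenzl (BMW) algebra $\BMW_n$ and the Temperley-Lieb algebra $\TL_n$. Their main theorems bound $C(A)/\dim(A)$ by $4n^2-n+4$ for the first two, and by $(n^3+9n^2+8n-12)/6$ for the third. Their argument uses the quiver form of separation of variables developed in \cite{sovII}, together with counts of quiver morphisms from \cite{Maslen,sovII}. We know of no other proof; recent work on quantum algorithms \cite{FND} cites theirs as the only classical result of its kind.

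We prove the following bounds directly. As in \cite{MRW}, the input is given in the diagram basis, and the representations are adapted to the natural chain of subalgebras. The parameters may be generic, or take any values at which that chain has its generic structure (Theorem \ref{known}).

\begin{theorem}\label{brauerthm}
For the Brauer algebra, of dimension $(2n-1)!!$,
$$C(\Br_n)\leq (4n^2-2n+1)\dim(\Br_n).$$
\end{theorem}

\begin{theorem}\label{BMWthm}
For the BMW algebra, of dimension $(2n-1)!!$,
$$C(\BMW_n)\leq (4n^2-2n+1)\dim(\BMW_n).$$
\end{theorem}

\begin{theorem}\label{TLthm}
For the Temperley-Lieb algebra, of dimension $\frac1{n+1}\binom{2n}{n}$,
$$C(\TL_n)\leq (n+1)^2\dim(\TL_n).$$
\end{theorem}

These imply Theorems 1.1--1.3 of \cite{MRW} for every $n\geq1$. For the first two this is clear. The cubic of \cite{MRW} exceeds $(n+1)^2$ by $(n^3+3n^2-4n-18)/6$, which is positive for $n\geq 3$; for $n=1,2$ the cubic is at least $\dim(\TL_n)$, so the trivial bound suffices. All three of our bounds are $O(\dim(A)\log^2\dim(A))$.

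The idea is to forget the difference between the two rows of a diagram. A Brauer diagram then becomes a matching of $2n$ points on a line, and a matrix entry becomes a closed path of length $2n$ in Young's lattice. Sorting matchings by the partner of the last point gives $2n-1$ smaller problems. Their answers are combined by Horner's rule, and each Horner step alters a path in just one place. No calculus of quivers is needed.

This also avoids a delicate point. The recursion in \cite[Lemma 3.2]{MRW} (we refer to the arXiv version) is taken from the group case, where the number of subproblems is the ratio of consecutive dimensions. The factor sets used there for $\Br_n$ and $\TL_n$ have about $n^2/2$ and $n$ elements, while the ratios are $2n-1$ and less than $4$, so that step needs a further argument. In our recursions the sizes of the subproblems add up to exactly the size of the problem.

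The ingredients are familiar. Bending is the usual duality for diagrams, and the local action on paths is the standard path model \cite{GHJ,LR}. The count in Appendix \ref{Brauerapp} rests on two observations about partitions that are also used in \cite{Maslen} and \cite[Appendix A]{MRW}. Equation \eqref{clasp} is a form of the single clasp expansion \cite{FK,Morrison}, and Iglesias and Natale \cite{IN} use a similar sequence of sparse changes of basis for the Johnson graph. Our contribution is the reduction to one row and the two recursions that it permits. We prove everything we use, except the classical structure of the three algebras.

Section \ref{prelim} recalls that structure and sets up Gel'fand-Tsetlin bases. Section \ref{approach} gives the reduction, and Section \ref{mainresults} proves the three theorems. Section \ref{conclusion} lists some questions, and the appendices contain two short counts.

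\section{Background}\label{prelim}

\subsection{The Fourier transform of a semisimple algebra}

The ground field $\K$ is $\mathbb{C}$, or a field of rational functions in the parameters.

\begin{definition}
Let $A$ be a direct sum of matrix algebras over $\K$, with a given basis. A \textbf{Fourier transform} on $A$ takes the coefficients of $f\in A$ in this basis to the matrices $\rho(f)$, where $\rho$ runs over a complete set of inequivalent irreducible matrix representations. The \textbf{cost} of a straight-line program is the larger of its numbers of additions and multiplications; constants are precomputed. The \textbf{complexity} $C(A)$ is the least cost of a program computing a Fourier transform on $A$.
\end{definition}

This is the measure used in \cite{MRW}. Applying a fixed matrix with $N$ nonzero entries to a vector costs at most $N$.

\subsection{Diagram algebras}\label{diagrams}

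Let $\Hom(X^r,X^s)$ be the span of the diagrams with $r$ endpoints at the bottom and $s$ at the top. A diagram means a perfect matching in the Brauer case, and a noncrossing perfect matching in the Temperley-Lieb case. In the BMW case it means a tangle, taken modulo regular isotopy and Kauffman's skein relations \cite{Morton}. The composite $ab$ is $a$ placed on top of $b$, with each closed loop replaced by the parameter $q$, and $a\otimes b$ is $a$ placed to the left of $b$. We write $\one=X^0$, and $1_k$ for the identity of $X^k$. The algebra $\Br_k$, $\TL_k$ or $\BMW_k$ is
$$A_k=\Hom(X^k,X^k),$$
and $A_{k-1}$ embeds in $A_k$ by $a\mapsto a\otimes 1_1$.

The first two algebras have the matchings as a basis. For the BMW algebra we use the standard basis $\{T_d\}$ of \textbf{layered tangles}, indexed by matchings $d$. Fix an ordering of the $2k$ endpoints, and order the strands of $d$ by their first endpoints. Draw the strands without self-crossings, with earlier strands passing over later ones. The resulting tangle $T_d$ is well defined up to regular isotopy, and these tangles form a basis \cite[Sections 2 and 4]{Morton}; see also \cite{HR}. Our bound holds for every ordering of the endpoints.

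We write $\cup\colon\one\to X^2$ and $\cap\colon X^2\to\one$ for the cup and the cap. In the Brauer and BMW cases $g\colon X^2\to X^2$ is the crossing; for tangles, its overstrand starts at the bottom left. \textbf{Bending} the last top endpoint down to the bottom row is a bijection
\begin{equation}\label{bend}
\Hom(Z,Y\otimes X)\cong\Hom(Z\otimes X,Y),
\end{equation}
which commutes with composition by maps into $Z$ and out of $Y$.

\subsection{Bratteli diagrams}

Fix $n\geq 1$. In the Brauer and BMW cases let $\Gamma$ be the graph of partitions $\lambda$ with $|\lambda|\leq n$, where $\lambda\sim\mu$ if they differ by one box. In the Temperley-Lieb case let $\Gamma$ be the subgraph of one-row partitions, which we identify with $0,1,\dots,n$. The following theorem is classical. See \cite{Wenzl} for $\Br_k$, \cite{BW,WenzlBCD} for $\BMW_k$, \cite[Chapter 2]{GHJ} for $\TL_k$, and \cite{HR} for all three.

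\begin{theorem}\label{known}
For generic parameters, $q\neq 0$ and the following hold for $k\leq n$.
\begin{itemize}
\item[(i)] $A_k$ is a direct sum of matrix algebras. Its simple modules $V_k^\lambda$ are indexed by the $\lambda\in\Gamma$ with $|\lambda|\leq k$ and $|\lambda|\equiv k \pmod 2$.
\item[(ii)] The restriction of $V_k^\lambda$ to $A_{k-1}$ is the direct sum of the $V_{k-1}^\mu$ with $\mu\sim\lambda$ and $|\mu|\leq k-1$.
\item[(iii)] If $p\in A_{k-2}$ is a minimal idempotent of type $\lambda$, then so is $p\otimes e\in A_k$, where $e=q^{-1}{\cup}{\cap}$.
\end{itemize}
\end{theorem}

From now on the parameters are any for which these conclusions hold. By (ii), $\dim V_k^\lambda$ is the number of paths (that is, walks) in $\Gamma$ of length $k$ from $\emptyset$ to $\lambda$.

As usual we allow direct sums and images of idempotents as objects, alongside the $X^k$. A map from the image of $p$ to the image of $p'$ is a combination $a$ of diagrams with $a=p'ap$. Let $L_\lambda$ be the image of a minimal idempotent $p\in A_k$ of type $\lambda$. The image of $e$ is isomorphic to $\one$, so by (iii) the choice of $k$ does not matter. We have $L_\emptyset=\one$ and $\Hom(L_\lambda,X^k)=A_kp\cong V_k^\lambda$.

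\begin{lemma}\label{objects}
Let $\lambda,\mu\in\Gamma$.
\begin{itemize}
\item[(a)] $\Hom(L_\mu,L_\lambda)$ is $\K$ if $\lambda=\mu$, and is $0$ otherwise.
\item[(b)] For $k\leq n$, $X^k$ is a direct sum of objects $L_\nu$. For $|\lambda|<n$, we have $L_\lambda\otimes X\cong\bigoplus_{\nu\sim\lambda}L_\nu$.
\item[(c)] $\Hom(L_\mu,L_\lambda\otimes X)$ has dimension $1$ if $\lambda\sim\mu$, and is $0$ otherwise.
\end{itemize}
\end{lemma}

\begin{proof}
Every diagram has an even number of endpoints. So in (a) we may assume $|\lambda|\equiv|\mu|\pmod 2$; then both objects come from minimal idempotents of a single $A_k$, and (i) applies. For (b), write the idempotents $1_k$ and $p\otimes 1_1$ as sums of orthogonal minimal ones, where $p\in A_{|\lambda|}$ has type $\lambda$. By (ii), the rank of $p\otimes 1_1$ on $V^\nu_{|\lambda|+1}$ is $1$ if $\nu\sim\lambda$ and $0$ otherwise. Part (c) follows from (a) and (b) if $|\lambda|<n$, from these and \eqref{bend} if $|\mu|<n$, and from parity if $|\lambda|=|\mu|=n$.
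\end{proof}

\subsection{Gel'fand-Tsetlin bases}

For each ordered pair $\lambda\sim\mu$ fix a nonzero map $\iota_{\lambda,\mu}\colon L_\mu\to L_\lambda\otimes X$.

\begin{definition}
The \textbf{path vector} of a path $P=(P_0,\dots,P_k)$ in $\Gamma$ is
$$v_P=(\iota_{P_0,P_1}\otimes 1_{k-1})(\iota_{P_1,P_2}\otimes 1_{k-2})\cdots\iota_{P_{k-1},P_k}\ \in\ \Hom(L_{P_k},L_{P_0}\otimes X^k).$$
For $k=0$ it is the identity.
\end{definition}

Write $\ell(P)$ for the length of $P$, $\bar P$ for its reverse, and $PQ$ for $P$ followed by $Q$. Then
\begin{equation}\label{concat}
v_{PQ}=(v_P\otimes 1_{\ell(Q)})\,v_Q.
\end{equation}

\begin{lemma}\label{laststep}
Suppose that $Y$ or $L_\nu\otimes X$ is a direct sum of objects $L_\mu$. Then every map $L_\nu\to Y\otimes X$ has the form $\sum_{\mu\sim\nu}(x_\mu\otimes 1_1)\,\iota_{\mu,\nu}$ with $x_\mu\in\Hom(L_\mu,Y)$.
\end{lemma}

\begin{proof}
Bend the map into a map $L_\nu\otimes X\to Y$. By hypothesis this is a sum of maps, each factoring through some $L_\mu$. Bend back and apply Lemma \ref{objects}(c).
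\end{proof}

Take $Y=X^{k-1}$ and use induction on $k\leq n$. The vectors $v_P$, for the paths $P$ of length $k$ from $\emptyset$ to $\lambda$, then span $\Hom(L_\lambda,X^k)$. By counting they form a basis, the \textbf{Gel'fand-Tsetlin basis} of $V_k^\lambda$. By \eqref{concat}, the resulting matrix representations are adapted to the chain $A_n>A_{n-1}>\cdots>A_0$. These are the representations we use.

\section{The Bending Approach}\label{approach}

We first record that a diagram acting on a few adjacent strands changes only the corresponding part of a path.

\begin{lemma}\label{local}
Let $a\in\Hom(X^r,X^s)$ with $s\in\{0,2\}$, and let $R$ be a path of length $r$ from $\lambda$ to $\nu$. If $s=2$, assume that $|\lambda|<n$ or $|\nu|<n$. There are scalars $c_S$, indexed by the paths $S$ of length $s$ from $\lambda$ to $\nu$, such that
$$(1_{\ell(P)}\otimes a\otimes 1_{\ell(Q)})\,v_{PRQ}=\sum_S c_S\,v_{PSQ}$$
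for every path $P$ from $\emptyset$ to $\lambda$ and every path $Q$ starting at $\nu$.
\end{lemma}

\begin{proof}
The $v_S$ span $\Hom(L_\nu,L_\lambda\otimes X^s)$. For $s=0$ this is Lemma \ref{objects}(a). For $s=2$ it follows from Lemma \ref{laststep} with $Y=L_\lambda\otimes X$, and Lemma \ref{objects}(b),(c). So we may write $(\id\otimes a)v_R=\sum_S c_Sv_S$. Sliding $a$ past $v_P$ gives
$$(1_{\ell(P)}\otimes a)\,v_{PR}=(v_P\otimes 1_s)(\id\otimes a)\,v_R=\sum_S c_S\,v_{PS}.$$
Now tensor with $1_{\ell(Q)}$ and compose with $v_Q$.
\end{proof}

For $m\leq n$, let $\Omega_m$ be the set of paths of length $2m$ from $\emptyset$ to $\emptyset$, and put $D_m=|\Omega_m|$. Cutting paths at their midpoints shows that $D_m=\sum_\lambda(\dim V_m^\lambda)^2=\dim(A_m)$. Note that
\begin{equation}\label{height}
|P_i|\leq\min(i,2m-i)\qquad(P\in\Omega_m).
\end{equation}

For $f\in A_n$, let $\tilde f\in\Hom(\one,X^{2n})$ be obtained by bending the whole bottom row up and to the right. This only redraws the basis diagrams, so $f$ and $\tilde f$ have the same list of coefficients. We recover $f$ as
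$$f=(1_n\otimes\cap^{(n)})(\tilde f\otimes 1_n),$$
where $\cap^{(n)}$ consists of $n$ nested caps. To \textbf{expand} an element of $\Hom(\one,X^{2m})$ is to pass from its diagram coefficients to an expression $\sum_{R\in\Omega_m}c(R)v_R$.

\begin{theorem}\label{reduction}
If $\tilde f=\sum_{R\in\Omega_n}c(R)v_R$, then the $(P,Q)$ entry of the matrix of $f$ on $V_n^\lambda$ is $\omega(Q)\,c(P\bar Q)$, where the scalar $\omega(Q)$ depends only on $Q$. Hence $C(A_n)$ is at most $D_n$ plus the cost of expanding $\tilde f$.
\end{theorem}

\begin{proof}
Let $Q$ be a path of length $n$ from $\emptyset$ to $\lambda$. By \eqref{concat},
$$fv_Q=\sum_{R\in\Omega_n}c(R)\,(1_n\otimes\cap^{(n)})\,v_{RQ}.$$
Apply the caps one at a time, starting with the innermost, and use Lemma \ref{local} with $s=0$. The $i$th cap acts on the subpath $(R_{2n-i},Q_{i-1},Q_i)$. It gives zero unless $R_{2n-i}=Q_i$. In that case it deletes these two steps and multiplies by a scalar depending only on $Q_{i-1}$ and $Q_i$. So only the paths $R=P\bar Q$ survive, and each leaves $\omega(Q)v_P$, where $\omega(Q)$ is the product of the $n$ scalars.
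\end{proof}

\section{The complexity of Fourier transforms on the Brauer, BMW and Temperley-Lieb algebras}\label{mainresults}

It remains to expand $\tilde f$ cheaply. We write $u_j$ for the diagram that inserts a cup at positions $j,j+1$, and $g_j$ for the crossing $g$ at those positions.

\subsection{Fourier transforms on $\Br_n$ and $\BMW_n$}

We treat both algebras at once. For tangles, we first take the bent endpoints to be ordered from right to left; Remark \ref{orders} covers the other orderings.

\begin{proof}[Proof of Theorems \ref{brauerthm} and \ref{BMWthm}]
Let $N_m$ be the cost of expanding an element of $\Hom(\one,X^{2m})$, so that $N_0=0$. Let $1\leq m\leq n$. Suppose a basis diagram $T$ joins the point $2m$ to the point $j$. This strand lies over all the others, and deleting it leaves a basis diagram $T'$ on $2m-2$ points. To put it back, insert a cup at $j,j+1$ and pull its right end over the remaining strands (Figure \ref{pull}):
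$$T=g_{2m-1}\cdots g_{j+1}\,u_j\,T'.$$

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.55]
\draw (-0.4,0) rectangle (5.4,-0.9);
\node at (2.5,-0.45) {$T'$};
\draw (0,0)--(0,3);
\draw (3,0) .. controls (3,1.5) and (2,1.5) .. (2,3);
\draw (4,0) .. controls (4,1.5) and (3,1.5) .. (3,3);
\draw (5,0) .. controls (5,1.5) and (4,1.5) .. (4,3);
\draw[white,line width=5pt] (2,0.8) .. controls (2,1.6) and (5,1.6) .. (5,3);
\draw[thick] (1,3)--(1,0.8) arc (180:360:0.5) .. controls (2,1.6) and (5,1.6) .. (5,3);
\node[above] at (1,3) {\footnotesize $j$};
\node[above] at (5,3) {\footnotesize $2m$};
\end{tikzpicture}
\caption{The diagram $g_5g_4g_3u_2T'$.}\label{pull}
\end{center}
\end{figure}

Thus, just by sorting its coefficients, we can write any $F\in\Hom(\one,X^{2m})$ as
$$F=\sum_{j=1}^{2m-1}g_{2m-1}\cdots g_{j+1}\,u_j\,F_j,\qquad F_j\in\Hom(\one,X^{2m-2}).$$
Expand each $F_j$ recursively, and evaluate the sum by Horner's rule:
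\begin{equation}\label{horner}
H_0=0,\qquad H_j=g_jH_{j-1}+u_jF_j\quad(1\leq j\leq 2m-1),\qquad F=H_{2m-1}.
\end{equation}

By \eqref{height}, a path in $\Omega_{m-1}$ has no vertex of size $n$, and a path in $\Omega_m$ has at most one. So Lemma \ref{local} applies to $u_j$ and $g_j$. It shows that in step $j$, the coefficient of $P\in\Omega_m$ in $H_j$ is a fixed linear combination of
\begin{itemize}
\item[(1)] the coefficients in $H_{j-1}$ of the paths that agree with $P$ except possibly at $P_j$, and
\item[(2)] if $P_{j-1}=P_{j+1}$, the coefficient in $F_j$ of the path $P$ with $P_j,P_{j+1}$ deleted.
\end{itemize}
Lemma \ref{count} shows that the number of terms, summed over all $P$ and $j$, is at most $(8m-6)D_m$. Therefore
$$N_m\leq(2m-1)N_{m-1}+(8m-6)D_m.$$
Since $D_m=(2m-1)D_{m-1}$, this gives
$$\frac{N_n}{D_n}\leq\sum_{m=1}^n(8m-6)=4n^2-2n,$$
and Theorem \ref{reduction} finishes the proof.
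\end{proof}

\begin{remark}\label{orders}
For any other ordering of the endpoints, let $p$ be the position of the first one. A layered tangle equals $g_{p-1}\cdots g_{j+1}u_jT'$ if it joins $p$ to $j<p$. It equals $g_p^{-1}\cdots g_{j-1}^{-1}u_jT'$ if it joins $p$ to $j+1>p$. In both cases $T'$ is layered for the induced ordering, which depends only on $j$. Run \eqref{horner} upwards for $j<p$, and run $H_j=g_j^{-1}H_{j+1}+u_jF_j$ downwards from $H_{2m}=0$ for $j\geq p$. Each $j$ is used once, with the same pattern of terms as before. Adding the two results costs $D_m$. This is paid for by step $j=1$, where the at least $D_m$ terms of type (1) are not needed. So the bound holds for all orderings, by the same induction.
\end{remark}

\subsection{Fourier transforms on $\TL_n$}

Here the vertices of $\Gamma$ are integers. Put $z_h=v_{(0,1,\dots,h)}$. It spans $\Hom(L_h,X^h)$, so it is the inclusion of $L_h$ as a direct summand of $X^h$. A \textbf{link state} of type $(k,h)$ is a noncrossing diagram $X^h\to X^k$ with no strand joining two bottom points. Any other diagram $X^h\to X^k$ factors through $X^{h-2}$, and so kills $z_h$, because $\Hom(L_h,X^{h-2})=0$. Hence the vectors $wz_h$, for link states $w$, span $\Hom(L_h,X^k)$. In particular, $\Hom(L_{h-1},X^{h+1})$ is spanned by $u_1z_{h-1},\dots,u_hz_{h-1}$.

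For $h<n$, Lemma \ref{laststep} with $Y=X^{h+1}$ now gives scalars $\alpha,\beta_1,\dots,\beta_h$ with
\begin{equation}\label{clasp}
(1_h\otimes\cup)\,z_h=\alpha\,(z_{h+1}\otimes 1_1)\,\iota_{h+1,h}+\sum_{j=1}^h\beta_j\,(u_jz_{h-1}\otimes 1_1)\,\iota_{h-1,h}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{TLthm}]
Let $k\geq1$. According to where its last top point is joined, a link state $w$ of type $(k,h)$ has exactly one of the forms
\begin{itemize}
\item[(A)] $w=w'\otimes 1_1$, with $w'$ a link state of type $(k-1,h-1)$;
\item[(B)] $w=(w'\otimes 1_1)(1_h\otimes\cup)$, with $w'$ a link state of type $(k-1,h+1)$.
\end{itemize}
Each $w'$ occurs once. So the link states of type $(k,h)$ are equinumerous with the set $\mathcal P(k,h)$ of paths of length $k$ from $0$ to $h$ on the nonnegative integers. For $h\leq 2n-k$ these paths stay in $\Gamma$.

We claim that, for $h\leq 2n-k$, a linear combination $F$ of the vectors $wz_h$ of type $(k,h)$ can be rewritten in terms of the $v_P$, $P\in\mathcal P(k,h)$, at cost at most
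$$\sum_{P\in\mathcal P(k,h)}\ \sum_{i=1}^k(P_i+1).$$
This is trivial for $k=0$, and we use induction on $k$. In case (A) we have $wz_h=(w'z_{h-1}\otimes 1_1)\,\iota_{h-1,h}$ by \eqref{concat}. In case (B) we have $h+1\leq k-1$ and $h\leq 2n-k$, so $h<n$, and \eqref{clasp} gives
$$wz_h=\alpha\,(w'z_{h+1}\otimes 1_1)\,\iota_{h+1,h}+\sum_{j=1}^h\beta_j\,(w'u_jz_{h-1}\otimes 1_1)\,\iota_{h-1,h}.$$
Each $w'u_j$ is a link state of type $(k-1,h-1)$, since it is $w'$ with two adjacent through strands joined. So at a cost of at most $h+1$ per link state we obtain
$$F=(F_-\otimes 1_1)\,\iota_{h-1,h}+(F_+\otimes 1_1)\,\iota_{h+1,h},$$
where $F_\pm$ is a combination of the vectors of type $(k-1,h\pm1)$, and is omitted if there are none. Rewrite $F_\pm$ recursively, and append the vertex $h$ to every path. By \eqref{concat} this rewrites $F$. The new cost $(h+1)|\mathcal P(k,h)|$ is the term $i=k$ of the sum, which proves the claim.

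The link states of type $(2n,0)$ are the bent basis diagrams of $\TL_n$. So the claim, Theorem \ref{reduction} and \eqref{height} give
\begin{equation}\label{area}
C(\TL_n)\leq\sum_{P\in\Omega_n}\sum_{i=0}^{2n}(P_i+1)\leq(n+1)^2\dim(\TL_n),
\end{equation}
where the terms $i=0$ account for the extra $D_n$.
\end{proof}

The middle expression in \eqref{area} equals $4^n$ (Lemma \ref{fourn}), so the same algorithm gives a little more.

\begin{corollary}
$C(\TL_n)\leq 4^n=O(n^{3/2}\dim(\TL_n))$.
\end{corollary}

\section{Further Directions}\label{conclusion}

The proof for $\Br_n$ uses only bending, a way to pull one strand across the others, and a branching graph of small degree. It is natural to try it on the walled Brauer and rook-Brauer algebras, and to look for an analogue for partition algebras. We do not know whether the factors $n^2$ and $n^{3/2}$ can be lowered. Like \cite{MRW}, we have not counted the work of precomputing the constants, and a practical implementation would have to address this.

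\appendix

\section{A Combinatorial Lemma for the Brauer and BMW Algebras}\label{Brauerapp}

\begin{lemma}\label{count}
The steps \eqref{horner} involve at most $(8m-6)D_m$ terms of types \textup{(1)} and \textup{(2)} in all.
\end{lemma}

\begin{proof}
Fix $j$ and $P\in\Omega_m$. The terms of type (1) correspond to the common neighbours of $P_{j-1}$ and $P_{j+1}$. If $P_{j-1}\neq P_{j+1}$, these two Young diagrams differ in exactly two boxes, and a common neighbour differs from $P_{j-1}$ in one of those two. So $P$ has at most $2$ terms. If $P_{j-1}=P_{j+1}=\lambda$, then $P$ has $\deg\lambda+1$ terms, which is $\deg\lambda-1$ more than $2$.

Paths of the second kind arise from a path $Q\in\Omega_{m-1}$ by inserting a step from $\lambda=Q_{j-1}$ to one of its $\deg\lambda$ neighbours and back. If $\lambda$ has $r$ distinct part sizes, then $\deg\lambda=2r+1$ and $|\lambda|\geq r(r+1)/2$. Hence
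$$\deg\lambda\,(\deg\lambda-1)=2r(2r+1)\leq 8|\lambda|.$$
By \eqref{height}, step $j$ therefore has at most $2D_m+8\min(j-1,2m-1-j)\,D_{m-1}$ terms. The minima sum to $(m-1)^2$ over $1\leq j\leq 2m-1$, so the total is at most
\[
\Bigl(2(2m-1)+\frac{8(m-1)^2}{2m-1}\Bigr)D_m\leq(8m-6)D_m.\qedhere
\]
\end{proof}

\section{A Combinatorial Lemma for the Temperley-Lieb Algebra}

The following identity for Dyck paths is well known. It is not needed for Theorem \ref{TLthm}.

\begin{lemma}\label{fourn}
In the Temperley-Lieb case, $\sum_{P\in\Omega_n}\sum_{i=0}^{2n}(P_i+1)=4^n$.
\end{lemma}

\begin{proof}
Let $c=1+xc^2=2/(1+\sqrt{1-4x})$ be the generating function of Dyck paths by half-length. Take a Dyck path with a marked vertex at height $h$. For each of the heights $0,\dots,h-1$, remove the last step leaving that height before the mark and the first step returning to it after the mark. Cutting also at the mark leaves $2h+2$ arbitrary Dyck paths. So the generating function of the sum is
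\[
\sum_{h\geq0}(h+1)x^hc^{2h+2}=\Bigl(\frac{c}{1-xc^2}\Bigr)^2=\Bigl(\frac{c}{2-c}\Bigr)^2=\frac1{1-4x}.\qedhere
\]
\end{proof}

\end{document}
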